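\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}
\title{The largest negativity that survives photon absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Both halves of a pure entangled state of light suffer photon absorption. We ask (i) how much negativity can remain if the initial negativity is fixed but any number of modes and photons may be used, and (ii) which states approach this limit. Let fractions $\eta_A,\eta_B\le 1/2$ of the light survive, and let $T^2$ be the initial trace norm of the partial transpose. We prove that its best final value is $[1+\sqrt{\eta_A\eta_B}(T-1)]^2$, up to an additive error that is bounded uniformly in $T$ and vanishes quadratically as $T\to1$. For 50\% loss on both sides this fixes the optimal negativity to within $0.025$, whatever the initial entanglement. The formula is approached by the vacuum superposed with a single photon pair spread over many modes.
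\end{abstract}

\maketitle

\section{Introduction}

Photon absorption limits how far entanglement can be sent, so one wants to know which entangled states resist it best. There are two competing intuitions. A state with few photons gives the environment little to absorb. On the other hand, a state with many photons can carry an error-correcting code.

Van Enk and Hirota \cite{EH} studied the question numerically, for two modes, a few photons and 50\% loss. They found the two-mode squeezed state to be nearly, but not exactly, optimal. Among their states with identical Schmidt coefficients, the one with the fewest photons kept the most negativity. Later work compared Gaussian with non-Gaussian states under thermal noise, mainly by asking when the entanglement disappears \cite{AGP,SIS,LKN}. Other work optimized the input of noisy qubit channels \cite{MFS}.

Two recent results apply to arbitrary encodings when only one side is noisy. Lyu \cite{Lyu} proved the conjecture of He and Vidal \cite{HV} that the squared negativity is monogamous for finite-dimensional pure states of three parties. It follows that at most a fraction $1/\sqrt2$ of the negativity survives a loss of 50\% or more. Castro-Landolt, Ahmed and Smith \cite{CAS} used fractional extendibility \cite{AS} to find the best entanglement fidelity of a $d$-dimensional code sent through erasure channels of transmission $\eta\le1/2$. It is $\eta+(1-\eta)/d$. As far as we know, the largest surviving negativity has not been determined even with one noisy side.

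Here we determine it, up to a bounded additive error, with losses on both sides and no restriction on the number of modes or photons. In a range of one-sided losses the result is exact. Section II constructs states that give a lower bound, and Section III proves that no state does much better. The proof treats the two sides in turn, which is why the two transmissions multiply. It then uses a stationarity condition to optimize over all Schmidt coefficients.

Some ingredients have precedents. Lemma 1 below is a bosonic form of the eigenvalue argument for the Erd\H{o}s--Ko--Rado theorem \cite{Lovasz,Friedgut}, and Lov\'asz's method also underlies Ref.~\cite{CAS}. Ref.~\cite{Lyu} likewise fixes an entanglement witness, commutes its blocks on disjoint systems, and studies a quadratic form in the Schmidt coefficients. The optimal codes of Ref.~\cite{CAS} are, like our states, built from a background and a single excitation.

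\section{Photons and negativity}

Parties $A$ and $B$ each receive an arbitrary finite number of modes. Every mode of $A$ passes through a beam splitter,
\begin{equation}\label{loss}
a^\dagger\mapsto\sqrt{\eta_A}\,a'^\dagger+\sqrt{1-\eta_A}\,e^\dagger ,
\end{equation}
and the absorbed modes $e$ are traced out. The same happens to $B$ with transmission $\eta_B$. We assume $\eta_A,\eta_B>0$ and call the resulting state $\rho$. Its negativity is \cite{VW}
\begin{equation}
N_{\rm out}=\tfrac12\big(\|\rho^{T_A}\|_1-1\big).
\end{equation}
A pure input with Schmidt coefficients $c_0\ge c_1\ge\ldots$ has negativity
\begin{equation}
N=\sum_{i<j}c_ic_j=\tfrac12(T^2-1),\qquad T=\sum_jc_j ,
\end{equation}
which we take to be finite. Let $N_{\max}(N)$ be the supremum of $N_{\rm out}$ over all pure inputs of negativity $N$.

It is convenient to put $h_A=\eta_A$ if $\eta_A\le1/2$ and $h_A=1$ otherwise, and likewise for $B$. We define
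\begin{equation}
\tau=h_Ah_B,\qquad t=\sqrt\tau,\qquad R=1+t(T-1).
\end{equation}

Consider the state
\begin{equation}\label{Phi}
|\Phi_c\rangle=c_0|0,0\rangle+\sum_{j=1}^Lc_j|1_j,1_j\rangle ,
\end{equation}
where $|1_j\rangle$ is one photon in mode $j$. No state with these Schmidt coefficients has fewer photons on average, because on each side the vacuum has probability at most $c_0^2$.

Suppose first that $h_A=\eta_A$ and $h_B=\eta_B$. After absorption the state is the projector onto the unnormalized vector $c_0|0,0\rangle+t\sum_jc_j|1_j,1_j\rangle$, plus terms diagonal in the Fock basis. These terms give weight $h_A(1-h_B)c_j^2$ to $|1_j,0\rangle$, weight $h_B(1-h_A)c_j^2$ to $|0,1_j\rangle$, and the rest to the vacuum. In the orthonormal vectors
\[
\frac{|1_i,1_j\rangle-|1_j,1_i\rangle}{\sqrt2}\quad(i<j),\qquad
\frac{|1_j,0\rangle-|0,1_j\rangle}{\sqrt2},
\]
the operator $\rho^{T_A}$ therefore has expectation values $-\tau c_ic_j$ and $qc_j^2-tc_0c_j$, respectively. Here $q=(h_A+h_B)/2-\tau\le1/2$. Adding these values, and writing $\sigma=T-c_0$, gives
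\begin{equation}\label{low}
N_{\rm out}\ge\tau N+(t-\tau)c_0\sigma-q(1-c_0^2).
\end{equation}

A side with transmission above $1/2$ can be made effectively lossless. For any $k$, a finite-dimensional system can be encoded isometrically in $2k-1$ shares so that any $k$ of them suffice to recover it \cite{CGL}. We let each share be one photon in its own group of modes, so the receiver can tell which shares arrive. At least $k$ arrive with a probability that tends to $1$ as $k\to\infty$. The encoding leaves the Schmidt coefficients unchanged, and local decoding cannot increase the average negativity. Hence the right side of (\ref{low}) can be approached for all $\eta_A,\eta_B$.

Now take $c_1=\ldots=c_L=\sigma/L$, adjust $\sigma$ to keep $T$ fixed, and let $L\to\infty$. Then $c_0\to1$ and $\sigma\to T-1$, so $N_{\max}\ge N_0$, where
\begin{equation}\label{N0}
N_0=\frac{R^2-1}{2}=\tau N+(t-\tau)\big(\sqrt{1+2N}-1\big).
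\end{equation}
In this limit the average number of photons in (\ref{Phi}) tends to zero.

\section{Negativity of decohered states}

The lower bound (\ref{N0}) is almost the whole truth.

\medskip\noindent{\bf Theorem.} {\it For all $\eta_A,\eta_B\in(0,1]$ and all $N\ge0$,
\begin{equation}\label{main}
0\le N_{\max}-N_0\le\frac12\min\Big\{\Delta,\ \frac{3(T-1)^2}{t}\Big\},
\end{equation}
where $\Delta$ depends only on $\tau$ and satisfies
\begin{itemize}
\item[(a)] $\Delta\le(1-\tau)/(2\tau)$;
\item[(b)] $\Delta\le1/20$ if $\tau=1/4$;
\item[(c)] $\Delta=0$ if $\tau\ge(3-\sqrt5)/2\approx0.382$.
\end{itemize}}

The first three subsections prove the upper bound. We may assume that the input has finite Schmidt rank $d$. Indeed, $\sum_{ij}c_ic_j<\infty$ implies that the partial transposes of the truncated states converge in trace norm, and absorption does not increase that norm.

\subsection{Losses on one side}

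Let $\mathcal H_A=A'\otimes E_A$ be the space of the surviving and the absorbed light of party $A$. The isometry (\ref{loss}) identifies the input space with a subspace of $\mathcal H_A$, whose projector we call $P_A$. We define $\mathcal H_B=B'\otimes E_B$ and $P_B$ in the same way.

If $\eta=\eta_B\le1/2$, the environment can make a second copy of the surviving light. Let $U:E_B\to B''\otimes C$ be the isometry that sends a fraction $\eta/(1-\eta)$ of each absorbed mode into $B''$. Let $F$ exchange $B'$ and $B''$.

\medskip\noindent{\bf Lemma 1.} {\it If $\eta\le1/2$, then
$P_B\le\eta+(1-\eta)\,U^\dagger FU$.}

\medskip\noindent{\it Proof.} For each input mode define
\[
g^\dagger=\sqrt\eta\,b'^\dagger+\sqrt{1-\eta}\,e^\dagger,\qquad
f^\dagger=\sqrt{1-\eta}\,b'^\dagger-\sqrt\eta\,e^\dagger .
\]
Then $P_B$ projects onto $n_f=0$, where $n_f$ is the total number of photons in the modes $f$. The map $U$ acts as
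\begin{align*}
g^\dagger&\mapsto\sqrt\eta\,(b'^\dagger+b''^\dagger)+\sqrt{1-2\eta}\,c^\dagger,\\
f^\dagger&\mapsto\sqrt{1-\eta}\,b'^\dagger-\frac{\eta\,b''^\dagger+\sqrt{\eta(1-2\eta)}\,c^\dagger}{\sqrt{1-\eta}} .
\end{align*}
The first mode is invariant under $F$. The second and its image under $F$ are both orthogonal to the first, and their overlap is
\[
-2\eta+\frac{\eta(1-2\eta)}{1-\eta}=-\frac{\eta}{1-\eta}.
\]
Therefore $U^\dagger FU=[-\eta/(1-\eta)]^{n_f}$. This equals $1$ for $n_f=0$ and is at least $-\eta/(1-\eta)$ otherwise, which proves the lemma.
\medskip

Next we write $\|\rho^{T_A}\|_1$ as a quadratic form. Fix a Hermitian operator $W$ on $A'B'$ with $\|W\|\le1$ and $\Tr\,W\rho^{T_A}=\|\rho^{T_A}\|_1$. It acts as the identity on the environments. For a finite-rank operator $z=\sum_i|b_i\rangle\langle a_i|$ from $\mathcal H_A$ to $\mathcal H_B$, define $M(z):\mathcal H_A\to\mathcal H_B$ by
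\begin{equation}\label{M}
\langle b|M(z)|a\rangle=\sum_i\langle a_i,b|W|a,b_i\rangle .
\end{equation}
This is linear in $z$. For finite-rank $x$ and $z$ we put
\[
\beta(x,z)=\Tr\,x^\dagger M(z).
\]
Since $W$ is Hermitian, $\beta(z,x)=\beta(x,z)^*$. Inserting the singular value decomposition of $z$ in (\ref{M}) gives $\|M(z)\|\le\|z\|_1$. Here $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator, Hilbert--Schmidt and trace norms. We call $x$ an {\em input operator} if $x=P_BxP_A$.

Write the initial state as $\sum_jc_j|\bar a_j\rangle|b_j\rangle$, where the bar denotes complex conjugation in the Fock basis. Its partial transpose is $\sum_{ij}c_ic_j|a_j,b_i\rangle\langle a_i,b_j|$. Absorption has real Kraus operators in the Fock basis, so it commutes with the transposition. Hence
\begin{equation}\label{form}
\|\rho^{T_A}\|_1=\beta(y,y),\qquad y=\sum_jc_j|b_j\rangle\langle a_j| ,
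\end{equation}
and $y$ is an input operator.

\medskip\noindent{\bf Lemma 2.} {\it For any finite-rank $z$ and any finite-rank projector $\Pi$ on $\mathcal H_A$,
\begin{equation}\label{one}
\|P_BM(z)\Pi\|_2^2\le h_B\|M(z)\Pi\|_2^2+(1-h_B)\|z\|_1^2 .
\end{equation}}

\noindent{\it Proof.} This is trivial if $h_B=1$, so let $h_B=\eta_B\le1/2$. Write $z=\sum_i|b_i\rangle\langle a_i|$ with orthonormal $a_i$ and $\sum_i\|b_i\|=\|z\|_1$. Let $\Pi=\sum_k|k\rangle\langle k|$ with orthonormal vectors $|k\rangle$. Then
\[
u_k:=M(z)|k\rangle=\sum_iW'_{ik}\,b_i,\qquad W'_{ik}=\langle a_i|W|k\rangle ,
\]
where $W'_{ik}$ acts only on $B'$. By Lemma 1 it suffices to show that $\sum_k\langle Uu_k|F|Uu_k\rangle\le\|z\|_1^2$.

Let $W'$ and $W''$ be the copies of $W$ acting on $\mathcal H_A\otimes B'$ and on $\mathcal H_A\otimes B''$. The operators $W'_{ik}$ commute with $U$, and $FW'_{lk}=W''_{lk}F$. Moreover, operators on $B'$ commute with operators on $B''$. Thus
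\begin{align*}
\sum_k\langle Uu_k|F|Uu_k\rangle
&=\sum_{i,l}\Big\langle Ub_i\Big|\sum_kW''_{lk}W'^{\dagger}_{ik}\Big|FUb_l\Big\rangle .
\end{align*}
The sum over $k$ equals $\langle a_l|W''\Pi W'|a_i\rangle$, whose norm is at most $1$. So the expression is at most $\sum_{il}\|b_i\|\,\|b_l\|=\|z\|_1^2$, as required.
\medskip

The last term of (\ref{one}) does not grow with the rank of $\Pi$. This is what will keep the error in (\ref{main}) bounded.

\subsection{Losses on both sides}

\noindent{\bf Lemma 3.} {\it Let $x$ be an input operator of rank at most $r$, and let $z$ have finite rank. Then
\begin{equation}\label{two}
|\beta(x,z)|^2\le\|x\|_2^2\Big[\tau r\|M(z)\|^2+(1-\tau)\|z\|_1^2\Big].
\end{equation}}

\noindent{\it Proof.} Write $M=M(z)$, and let $\Pi$ project onto the range of $x^\dagger$. Then $\Pi\le P_A$ and $x=P_Bx\Pi$, so
\begin{equation}\label{cs}
|\beta(x,z)|\le\|x\|_2\,\|P_BM\Pi\|_2 .
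\end{equation}
Let $\Pi'$ project onto the range of $M\Pi$, which has dimension at most $r$. Then
\[
\|M\Pi\|_2=\|\Pi'M\Pi\|_2\le\|P_AM^\dagger\Pi'\|_2 .
\]
Conjugating (\ref{M}) shows that $M^\dagger$ is obtained from $z^\dagger$ by the same rule with $A$ and $B$ exchanged. Lemma 2, with the sides exchanged, therefore gives
\[
\|M\Pi\|_2^2\le h_Ar\|M\|^2+(1-h_A)\|z\|_1^2 .
\]
Insert this in (\ref{one}) and use $h_B(1-h_A)+1-h_B=1-\tau$. Together with (\ref{cs}) this proves the lemma.
\medskip

We did not require $z$ to be an input operator. This freedom lets us apply Lemma 3 a second time, to bound the norm on its right side.

\medskip\noindent{\bf Lemma 4.} {\it Every finite-rank input operator $y$ satisfies
\begin{equation}\label{op}
\|M(y)\|\le(1-t)\|y\|_2+t\|y\|_1 .
\end{equation}}

\noindent{\it Proof.} The norm $\|M(y)\|$ is the supremum of $|\beta(z,y)|=|\beta(y,z)|$ over rank-one operators $z$ of unit norm. Fix such a $z$, and note that $\|M(z)\|\le\|z\|_1=1$.

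Let $y=\sum_jc_je_j$ be a singular value decomposition, with $e_j=|b_j\rangle\langle a_j|$, and put $k_j=|\beta(e_j,z)|$. Let $J$ be the set of indices with $k_j>t$. Lemma 3, applied to $x=\sum_{j\in J}\beta(e_j,z)e_j$, gives
\[
\sum_{j\in J}k_j^2\le\tau|J|+1-\tau .
\]
Define $\delta\ge0$ by $\delta^2=\sum_{j\in J}(k_j-t)^2$. Since $\sum_{j\in J}(k_j-t)\ge\delta$, the left side is at least $\delta^2+2t\delta+\tau|J|$. Hence $(\delta+t)^2\le1$, that is, $\delta\le1-t$. Finally,
\begin{align*}
|\beta(y,z)|&\le t\sum_jc_j+\sum_{j\in J}c_j(k_j-t)\\
&\le t\|y\|_1+(1-t)\|y\|_2 ,
\end{align*}
which proves the lemma.

\subsection{Varying the Schmidt coefficients}

Keep $W$ and the Schmidt vectors in (\ref{form}) fixed. Let $c$ range over the unit vectors in $\mathbf R^d$ with nonnegative entries, and regard $T$ and $R$ as functions of $c$. With $e_j=|b_j\rangle\langle a_j|$ and $y=\sum_jc_je_j$ we have
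\[
\beta(y,y)=c\cdot Gc,\qquad G_{jk}={\rm Re}\,\beta(e_j,e_k).
\]
It suffices to prove $c\cdot Gc\le f(T)$ for all $c$, for each of the two functions
\begin{equation}\label{f}
f_1=R^2+\Delta,\qquad f_2=R^2+\frac3t(T-1)^2 ,
\end{equation}
where we define
\begin{equation}\label{Delta}
\Delta=\sup_{T\ge1}\Big[T\sqrt{\tau R^2+1-\tau}-R^2\Big].
\end{equation}

Suppose this fails. Choose $c$ to maximize $c\cdot Gc-f(T)$, and put $g=c\cdot Gc>f(T)$. Let $J$ be the support of $c$ and $r=|J|$, so that $T^2\le r$. Write $v=Gc$ and $p=f'(T)/2$. The entries $c_j$ with $j\in J$ can be varied freely on the unit sphere, so there is a Lagrange multiplier $\mu$ with
\[
v_j=\mu c_j+p\qquad(j\in J).
\]
It follows that $g=\mu+pT$ and
\[
\sum_{j\in J}v_j^2=g^2+p^2(r-T^2).
\]
Now apply Lemma 3 with $x=\sum_{j\in J}v_je_j$ and $z=y$. Here ${\rm Re}\,\beta(x,y)=\|x\|_2^2=\sum_{j\in J}v_j^2$, and Lemma 4 gives $\|M(y)\|\le R$. Therefore
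\begin{equation}\label{key}
g^2+p^2(r-T^2)\le\tau rR^2+(1-\tau)T^2 .
\end{equation}

For $f=f_1$ we have $p=tR$, and the rank $r$ cancels from (\ref{key}). What remains is $g^2\le T^2(\tau R^2+1-\tau)$. Thus $g\le R^2+\Delta$, a contradiction.

For $f=f_2$ write $s=T-1$ and $\kappa=3/t$, so that $p=tR+\kappa s$. If $r=1$, then $T=1$ and (\ref{key}) gives $g\le1=f_2(1)$, a contradiction. So $r\ge2$ and $s>0$. Since $R\ge1$, we have $g^2>R^4+2\kappa s^2$ and $p^2\ge\tau R^2+2t\kappa s$. Then (\ref{key}) implies
\[
2\kappa s\,[s+t(r-T^2)]<(1-\tau)T^2-R^2(R^2-\tau T^2).
\]
Because $R^2-\tau T^2=(1-t)(R+tT)\ge1-\tau$, the right side is at most $T^2-1=s(2+s)$. Using $t\le1$ we obtain
\[
6(s+r-T^2)<2+s .
\]
This is false for $s\ge2/5$, because $r\ge T^2$. It is also false for $s<2/5$, because then $s+r-T^2\ge1-s-s^2>11/25$. This proves (\ref{main}).

It remains to estimate (\ref{Delta}), which is nonnegative as one sees at $T=1$. For (a), the inequality $tT\le R$ gives
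\[
T\sqrt{\tau R^2+1-\tau}\le T\Big(tR+\frac{1-\tau}{2tR}\Big)\le R^2+\frac{1-\tau}{2\tau}.
\]
For (b) we have $T=2R-1$, and we need $(R-\frac12)^2(R^2+3)\le(R^2+\frac1{20})^2$ for $R\ge1$. The difference of the two sides is
\[
R^3-3.15R^2+3R-0.7475 .
\]
Its minimum for $R\ge1$ lies at $R=(21+\sqrt{41})/20$ and exceeds $0.02$.

For (c) we need $T^2(\tau R^2+1-\tau)\le R^4$. This is trivial for $t=1$. Otherwise we subtract $\tau T^2R^2$ and divide by $1-t$, which turns it into
\[
(1+t)(1+s)^2\le(1+ts)^2(1+t+2ts).
\]
The right side minus the left side equals
\[
2(t^2+t-1)s+\big[t^2(5+t)-1-t\big]s^2+2t^3s^3 .
\]
All three coefficients are nonnegative when $t\ge(\sqrt5-1)/2$. This completes the proof of the Theorem.

\subsection{Which states are robust}

In this subsection $\eta_A,\eta_B\le1/2$, so $\tau=\eta_A\eta_B$. The Theorem gives
\begin{align}
N_{\max}&=\sqrt\tau\,N+O(N^2)&&(N\to0),\label{weak}\\
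N_{\max}&=\tau N+(\sqrt\tau-\tau)\sqrt{2N}+O(1)&&(N\to\infty).\label{strong}
\end{align}
For the parameters of Ref.~\cite{EH}, $\eta_A=\eta_B=1/2$, it gives for every $N$
\begin{equation}\label{half}
0\le N_{\max}-\frac{N+\sqrt{1+2N}-1}{4}\le\frac1{40}.
\end{equation}

Consider first the two-mode squeezed state, with $\eta_A=\eta_B=\eta$. The standard formula for Gaussian states \cite{VW} gives
\begin{equation}\label{tms}
\|\rho^{T_A}\|_1=\frac1{1-\eta+\eta T^{-2}},
\end{equation}
that is, $N_{\rm out}=\eta N/[1+2(1-\eta)N]$. By (\ref{weak}) this state is optimal to first order in $N$, among all states of any number of modes. At larger $N$ it falls behind, and using many squeezed pairs does not cure this. Since $1-\eta+\eta x\ge x^\eta$, any product of two-mode squeezed states has $\|\rho^{T_A}\|_1\le T^{2\eta}$, whereas the optimum grows as $\eta^2T^2$.

For example, the squeezed state with $0.5138$ photons used in Ref.~\cite{EH} has $N\approx0.825$. At $\eta=1/2$ it keeps a negativity of $0.226$. By (\ref{low}), the state (\ref{Phi}) with the same Schmidt coefficients keeps at least $0.319$ as $L\to\infty$. By (\ref{half}), the optimum at this $N$ lies between $0.363$ and $0.389$.

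Now fix all the Schmidt coefficients. The bound (\ref{low}) is at least $\tau N-1/2$. It is also at least $tN-N^2T^2$. To see this, use $N-c_0\sigma\le\sigma^2/2$ and $1-c_0^2\le\sigma^2$, together with $\sigma\le N/c_0\le NT$. Comparing with (\ref{weak}) and (\ref{strong}), we conclude that $N_{\rm out}/N_{\max}\to1$ for the state $\Phi_c$, both as $N\to0$ and as $N\to\infty$. The convergence is uniform in the Schmidt coefficients. So in both limits a state with the fewest photons is asymptotically the most robust.

Between these limits $\Phi_c$ need not be optimal. For $c_0=c_1=1/\sqrt2$ and equal transmissions it keeps $\eta^2/2$. Compare it with
\[
\frac{|n,0\rangle\big(u|0,0\rangle+w|1,1\rangle\big)+|0,n\rangle\big(w|0,0\rangle+u|1,1\rangle\big)}{\sqrt2},
\]
where $u=\cos(\pi/8)$, $w=\sin(\pi/8)$, and the first two modes also belong to $A$. This state has the same Schmidt coefficients. For large $n$, party $A$ almost always learns which term is present. By (\ref{low}) the first term alone then contributes at least $\eta(uw-w^2)/2\approx0.1036\,\eta$. This exceeds $\eta^2/2$ for all $\eta\le1/5$.

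\section{Discussion}

We asked how much negativity the best state of light retains under absorption. The answer is (\ref{N0}), within the error (\ref{main}). A side on which more than half of the light survives can be protected completely by coding. If at most half survives on each side, no code does appreciably better than one photon pair superposed with the vacuum. The best surviving fraction then goes from $\sqrt{\eta_A\eta_B}$ for weak entanglement to $\eta_A\eta_B$ for strong entanglement.

If one side is lossless and the other has $(3-\sqrt5)/2\le\eta\le1/2$, the answer is exactly
\[
N_{\max}=\eta N+(\sqrt\eta-\eta)\big(\sqrt{1+2N}-1\big).
\]
For $N>0$ this is strictly below the bound $N/\sqrt2$ that follows from Ref.~\cite{Lyu}.

The Theorem also limits error correction assisted by two-way classical communication. Such processing cannot increase the negativity, and the fidelity with a maximally entangled state of rank $d$ is at most $\|\rho^{T_A}\|_1/d$ \cite{VW}. So if both halves of such a state are encoded and sent with $\eta_A,\eta_B\le1/2$, it can be restored with fidelity at most $\eta_A\eta_B+O(d^{-1/2})$. One photon per side achieves $\eta_A\eta_B$. This extends the large-$d$ limit of Ref.~\cite{CAS} to two noisy sides and two-way communication.

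Several questions remain open. We have not shown that the error in (\ref{main}) vanishes for $\tau<0.382$, although we know of no state that exceeds $N_0$. For very small $\tau$ our estimate of the error is negligible only when $T-1\ll\tau$ or $T\gg1/\tau$. The upper bound holds for two modes, but the states that approach it use many, so the exact two-mode optimum is not settled. Finally, our argument concerns the negativity and does not determine the most robust state for the entanglement of formation.

\begin{thebibliography}{99}
\bibitem{EH}S.J.~van Enk and O.~Hirota, Phys. Rev. A {\bf 71}, 062322 (2005); arXiv:quant-ph/0412221.

\bibitem{AGP}M.~Allegra, P.~Giorda, and M.G.A.~Paris, Phys. Rev. Lett. {\bf 105}, 100503 (2010).

\bibitem{SIS}K.K.~Sabapathy, J.S.~Ivan, and R.~Simon, Phys. Rev. Lett. {\bf 107}, 130501 (2011).

\bibitem{LKN}J.~Lee, M.S.~Kim, and H.~Nha, arXiv:1112.2804 (2011).

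\bibitem{MFS}P.~Masajada, M.~Fellous-Asiani, and A.~Streltsov, arXiv:2506.06089 (2025).

\bibitem{Lyu}L.~Lyu, arXiv:2611.40361 (2026).

\bibitem{HV}H.~He and G.~Vidal, Phys. Rev. A {\bf 91}, 012339 (2015).

\bibitem{CAS}C.~Castro-Landolt, R.G.~Ahmed, and G.~Smith, arXiv:2611.30902 (2026).

\bibitem{AS}R.G.~Ahmed and G.~Smith, arXiv:2606.05097 (2026).

\bibitem{Lovasz}L.~Lov\'asz, IEEE Trans. Inf. Theory {\bf 25}, 1 (1979).

\bibitem{Friedgut}E.~Friedgut, Combinatorica {\bf 28}, 503 (2008).

\bibitem{VW}G.~Vidal and R.F.~Werner, Phys. Rev. A {\bf 65}, 032314 (2002).

\bibitem{CGL}R.~Cleve, D.~Gottesman, and H.-K.~Lo, Phys. Rev. Lett. {\bf 83}, 648 (1999).
\end{thebibliography}
\end{document}
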